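\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bfmu}{{\boldsymbol{\mu}}}
\newcommand{\slot}{\,\cdot\,}
\newcommand{\DO}{\mathrm{DO}}
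\newcommand{\PsiDO}{\Psi\mathrm{DO}}
\newcommand{\PsiDOo}{\Psi\mathrm{DO}_0}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Twisted pseudodifferential calculi and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J42; Secondary 46L87, 47A30}
\keywords{Twisted spectral triple; regularity; abstract pseudodifferential operators; Heinz inequality}

\begin{abstract}
We give a short proof of the theorem of Matassa and Yuncken relating twisted algebras of abstract differential and pseudodifferential operators. The only analytic tool is the maximum principle on a strip. No resolvents, integral formulas or asymptotic expansions are needed, and the twisting has to be diagonalizable only on the coefficient algebra. We also recover their explicit calculus and its asymptotic expansion from the complex powers of a finite triangular matrix.
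\end{abstract}

\maketitle

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM95} applies to spectral triples $(\sA,H,D)$ which are \emph{regular}, a condition on iterated commutators with $|D|$. In examples one can usually compute only commutators with the Laplacian $\Delta=1+D^2$. The gap is bridged by an abstract pseudodifferential calculus, developed in \cite{CM95} and by Higson \cite{Hig04} and Uuye \cite{Uuy11}.

For the twisted spectral triples of \cite{CM08}, commutators are replaced by
\[
 [x,y]_\theta := xy-\theta(y)x .
\]
Matassa and Yuncken \cite{MY} built the corresponding calculus. Their main theorem, \cite[Theorem 4.3]{MY}, compares three structures: twisted algebras of differential operators, of pseudodifferential operators, and of pseudodifferential operators of order at most zero. The hard implication leads from the first to the second, for a twisting which is diagonalizable with positive eigenvalues.

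Their proof, the only one we know of, adapts the resolvent method of \cite{Hig04, Uuy11}. The resolvent of $\Delta$ is commuted repeatedly past a differential operator, giving a sum over tuples of eigenvalues. This is integrated by means of a generalized Cauchy formula, and continued to all complex powers by a Pascal identity for generalized binomial coefficients. The resulting expansion is then used to show that a certain space of operators is an algebra.

We replace these steps by two observations. Let $\Delta$ have order $r$, and let $\sigma$ be conjugation by $\Delta^{1/r}$. First, a compatible pseudodifferential calculus exists as soon as $\sigma$ and $\theta$ agree on $\sA$ up to operators of order $-1$. Secondly, the hypothesis says that $\sigma^r$ and $\theta^r$ agree in this sense, and on an eigenvector of $\theta$ one can extract the $r$th root by the maximum principle.

The ingredients are classical. The group $(\sigma^z)_{z\in\CC}$ is used in \cite[Appendix B]{CM95}, and it appears as a twisting in \cite[Lemma 3.7]{MY}. Our root extraction, Lemma \ref{lem:root}, is a version for Sobolev scales of the inequality
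\[
 \|A^\nu XB^{1-\nu}-A^{1-\nu}XB^\nu\|\le|2\nu-1|\,\|AX-XB\| \qquad (A,B\ge0,\ 0\le\nu\le1)
\]
of Heinz \cite{Hei51}, with $A=\Delta$, $B$ a positive multiple of $\Delta$, and $2\nu-1=1/r$. Proving such inequalities by function theory on a strip is an idea of Heinz, developed through Poisson integrals by Kosaki \cite{Kos98}. Our contribution is to show that this one estimate suffices for the theorem. We prove it from scratch, and we use no result of \cite{MY}. For another approach to the untwisted expansions, by multiple operator integrals, see \cite{HMN}.

\subsection{Summary of results}

Sections \ref{sec:Sobolev} and \ref{sec:definitions} contain the definitions and one lemma on analytic order. The theorem is stated in Section \ref{sec:equivalence}, where its first two parts are proved. The hard part is proved in Section \ref{sec:DO_to_PsiDO}, and Section \ref{sec:regular} deduces the regularity criterion.

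The calculus used in our proof is the largest one, consisting of all operators of finite analytic order. For zeta functions one wants the smaller calculus generated by the differential operators, with its asymptotic expansion, as in \cite[\S5]{MY}. We obtain both in Section \ref{sec:expansions}, on which the earlier sections do not depend.

\section{Sobolev theory}
\label{sec:Sobolev}

Let $\Delta$ be a positive self-adjoint operator with bounded inverse on a Hilbert space $H$, and let $r\ge2$ be an integer. Put
\[
 \Lambda:=\Delta^{1/r},\qquad H^\infty:=\bigcap_{n}\mathrm{dom}(\Delta^n),\qquad \|\xi\|_s:=\|\Lambda^s\xi\| ,
\]
and let $H^s$ be the completion of $H^\infty$ for $\|\slot\|_s$. By an \emph{operator} we mean a linear map $T:H^\infty\to H^\infty$. Its norm from $H^{s+t}$ to $H^s$ is
\[
 \|T\|_{s,t}:=\sup\big\{|\ip{\eta,T\xi}| \;:\; \xi,\eta\in H^\infty,\ \|\eta\|_{-s}\le1,\ \|\xi\|_{s+t}\le1\big\},
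\]
where the inner product is linear in the second variable. We write $T\in\Op^t$ if this is finite for all $s\in\RR$. Then $\Op:=\bigcup_t\Op^t$ is a filtered algebra, and $\Lambda^z\in\Op^{\Re z}$.

Define $\sigma^z(T):=\Lambda^zT\Lambda^{-z}$ and $\sigma:=\sigma^1$. Since imaginary powers of $\Lambda$ are unitary,
\begin{equation}
\label{eq:shift}
 \|\sigma^z(T)\|_{s,t}=\|T\|_{s+\Re z,\,t}.
\end{equation}
For $\xi\in H^\infty$ the map $z\mapsto\Lambda^z\xi$ is entire, and bounded on vertical strips, in every $H^s$. Hence so is the function $z\mapsto\ip{\eta,\sigma^z(T)\xi}$, for $T\in\Op$ and $\xi,\eta\in H^\infty$. All strips here have finite width.

We use the following standard form of the Phragm\'en--Lindel\"of theorem.

\medskip\noindent
\textbf{Maximum principle.} \emph{If a complex-valued function $h$ is harmonic and bounded on a closed vertical strip, and $|h|\le C$ on the two boundary lines, then $|h|\le C$ on the strip.}
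\medskip

Applied to $z\mapsto\ip{\Lambda^{\bar z}\eta,T\Lambda^{-z-t}\xi}$, it gives the usual interpolation inequality
\begin{equation}
\label{eq:interpolation}
 \|T\|_{s,t}\le\max\big(\|T\|_{s_0,t},\|T\|_{s_1,t}\big)\qquad(s_0\le s\le s_1).
\end{equation}

\section{Differential and pseudodifferential operators}
\label{sec:definitions}

\subsection{Definitions}

We recall the three structures of \cite[\S\S3--4]{MY}, with the conventions on filtrations used there. Let $\sA$ be a vector space of operators with a linear automorphism $\theta$. In \cite{MY}, $\sA$ is an algebra and $\theta$ is multiplicative on it, but we shall not need this.

\begin{definition}
A \emph{twisted algebra of $\DO$s} is an $\NN$-filtered algebra $\sD$ of operators with a linear automorphism $\theta$ such that, for all $m$,
\begin{enumerate}
 \item $\theta(\sD^m)=\sD^m$, and $\nabla:=[\Delta,\slot]_{\theta^r}$ maps $\sD^m$ into $\sD^{m+r-1}$;
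 \item every $X\in\sD^m$ is bounded from $H^m$ to $H$.
\end{enumerate}
It is \emph{compatible} with $\sA$ if $\sA\subseteq\sD^0$ and the two twistings agree on $\sA$.
\end{definition}

\begin{definition}
A \emph{twisted algebra of $\PsiDOo$s} is an algebra $\sB$ of operators, bounded for the norm of $H$, with a linear automorphism $\theta$ such that $[\Lambda,\sB]_\theta\subseteq\sB$. It is \emph{compatible} with $\sA$ if $\sA\subseteq\sB$ and the two twistings agree on $\sA$.
\end{definition}

\begin{definition}
A \emph{twisted algebra of $\PsiDO$s} is an $\RR$-filtered algebra $\Psi$, with $\Psi^t\subseteq\Op^t$, carrying a one-parameter group $(\Theta^z)_{z\in\CC}$ of filtration-preserving algebra automorphisms such that, for all $z$ and $t$,
\[
 \Lambda^z\Psi^t+\Psi^t\Lambda^z\subseteq\Psi^{t+\Re z},\qquad
 [\Lambda^z,\Psi^t]_{\Theta^z}\subseteq\Psi^{t+\Re z-1}.
\]
It is \emph{compatible} with $\sA$ if $\sA\subseteq\Psi^0$ and $(\Theta^1-\theta)\sA\subseteq\Psi^{-1}$.
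\end{definition}

Twisted commutators compare $\theta$ with $\sigma$:
\begin{equation}
\label{eq:dictionary}
 [\Lambda^k,X]_{\theta^k}=\big(\sigma^k(X)-\theta^k(X)\big)\Lambda^k .
\end{equation}

\subsection{Analytic order}

One argument gives both \cite[Lemma 3.3]{MY} and \cite[Lemma 3.9]{MY}; compare \cite{Hig04} for the untwisted case.

\begin{lemma}
\label{lem:order}
With $\sD$ and $\sB$ as above, $\sD^m\subseteq\Op^m$ and $\sB\subseteq\Op^0$.
\end{lemma}

\begin{proof}
Call $s\in\RR$ \emph{good} if $\|X\|_{s,m}<\infty$ for all $m\in\NN$ and $X\in\sD^m$. Zero is good, and the good numbers form an interval by \eqref{eq:interpolation}. We have
\[
 X=\Delta^{-1}\big(\theta^r(X)\Delta+\nabla X\big),\qquad
 \theta^r(X)=\Delta X\Delta^{-1}-(\nabla X)\Delta^{-1}.
\]
By the first identity, if $s$ is good then so is $s+r$. Thus every $s\ge0$ is good. By the second identity and $\theta^r(\sD^m)=\sD^m$, if $s$ and $s+r-1$ are good then so is $s-1$. Thus every $s$ is good.

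The argument also works when $r=1$. For $\sB$, apply it with $(\Lambda,1)$ in place of $(\Delta,r)$ and $\sD^m=\sB$ for all $m$.
\end{proof}

\section{Equivalence of definitions}
\label{sec:equivalence}

\begin{theorem}
\label{thm:main}
Let $\sA$ be a vector space of operators with a linear automorphism $\theta$.
\begin{enumerate}
 \item If $\sA$ has a compatible twisted algebra of $\PsiDO$s, it has one of $\PsiDOo$s.
 \item If $\sA$ has a compatible twisted algebra of $\PsiDOo$s, it has one of $\DO$s.
 \item If $\sA$ has a compatible twisted algebra of $\DO$s, and $\sA$ is spanned by eigenvectors of $\theta$ with positive eigenvalues, then $\sA$ has a compatible twisted algebra of $\PsiDO$s.
\end{enumerate}
\end{theorem}

In \cite[Theorem 4.3]{MY}, part (3) assumes that the whole algebra $\sD$ is spanned by such eigenvectors. That property passes to the invariant subspace $\sA$, so Theorem \ref{thm:main} contains their theorem.

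The proof is organized around the condition
\begin{equation}
\label{eq:star}
 \sA\subseteq\Op^0\quad\text{and}\quad(\sigma-\theta)\sA\subseteq\Op^{-1}. \tag{$*$}
\end{equation}
Since $[\Lambda^z,T]_{\sigma^z}=0$ for all $T$, the algebra $\Op$ with $\Theta^z=\sigma^z$ is a twisted algebra of $\PsiDO$s. Condition \eqref{eq:star} says exactly that it is compatible with $\sA$.

\subsection{From pseudodifferential operators to the other two structures}

As in \cite[\S4]{MY}, we extend $\theta$ by linear algebra. We choose the extension so that it is bijective.

\begin{lemma}
\label{lem:extension}
Let $\Psi$ be a twisted algebra of $\PsiDO$s compatible with $\sA$. Then $\theta$ extends to $\Psi$ in such a way that $\sB=\Psi^0$ is a compatible twisted algebra of $\PsiDOo$s, and $\sD^m=\Psi^m$ $(m\in\NN)$ is a compatible twisted algebra of $\DO$s.
\end{lemma}

\begin{proof}
Each $\Psi^t$ is preserved by $\sigma^{\pm1}$. For $a\in\sA$ we have $\sigma(a)-\Theta^1(a)=[\Lambda,a]_{\Theta^1}\Lambda^{-1}\in\Psi^{-1}$, so $(\sigma-\theta)\sA\subseteq\Psi^{-1}$. In particular $\theta(a)\in\Psi^{-1}$ if and only if $a\in\Psi^{-1}$. Choose linear complements
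\[
 \Psi^{-1}=(\sA\cap\Psi^{-1})\oplus U,\qquad \Psi=\sA\oplus U\oplus V,
\]
and extend $\theta$ by the identity on $U$ and by $\sigma$ on $V$. Then $\theta$ is bijective on $\Psi^{-1}$ and induces the same map as $\sigma$ on $\Psi/\Psi^{-1}$. Hence $\theta$ is bijective on each $\Psi^m$, $m\ge0$, and $(\sigma^k-\theta^k)\Psi\subseteq\Psi^{-1}$ for all $k\ge1$. By \eqref{eq:dictionary},
\[
 [\Lambda^k,\Psi]_{\theta^k}\subseteq\Psi^{k-1}.
\]
The cases $k=1$ and $k=r$ give the commutator conditions for $\sB$ and $\sD$. The boundedness conditions hold because $\Psi^m\subseteq\Op^m$.
\end{proof}

This proves part (1) of Theorem \ref{thm:main}.

\subsection{From order at most zero to differential operators}

Let $\sB$ be a twisted algebra of $\PsiDOo$s compatible with $\sA$. By Lemma \ref{lem:order} and \eqref{eq:dictionary}, we have $\sA\subseteq\Op^0$ and $(\sigma-\theta)\sA\subseteq\sB\Lambda^{-1}\subseteq\Op^{-1}$. So \eqref{eq:star} holds, and Lemma \ref{lem:extension} with $\Psi=\Op$ proves part (2).

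\section{From differential operators to pseudodifferential operators}
\label{sec:DO_to_PsiDO}

\begin{lemma}
\label{lem:root}
Let $T\in\Op$, $c>0$ and $l\in\RR$. If $R:=\sigma^r(T)-c^rT$ belongs to $\Op^l$, then so does $\sigma(T)-cT$.
\end{lemma}

\begin{proof}
Fix $s\in\RR$ and $\xi,\eta\in H^\infty$ with $\|\eta\|_{-s}\le1$ and $\|\xi\|_{s+l}\le1$. Put $b=\frac{1-r}2$ and
\[
 f(z):=c^{-z}\ip{\eta,\sigma^z(T)\xi},\qquad h(z):=f(z)-f(1-\bar z).
\]
The function $f$ is entire and bounded on vertical strips, so $h$ is harmonic and bounded on the strip $b\le\Re z\le b+r$. For $\Re w=b$, the reflection $z\mapsto1-\bar z$ exchanges $w$ and $w+r$. Therefore, by \eqref{eq:shift},
\[
 |h(w)|=|h(w+r)|=|f(w+r)-f(w)|=\big|c^{-w-r}\ip{\eta,\sigma^w(R)\xi}\big|\le c^{-b-r}\|R\|_{s+b,\,l}.
\]
The strip contains $1$, so by the maximum principle the same bound holds for
\[
 h(1)=f(1)-f(0)=c^{-1}\ip{\eta,(\sigma(T)-cT)\xi}.
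\]
The bound does not depend on $\xi$ and $\eta$. Hence $\|\sigma(T)-cT\|_{s,l}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Lemma \ref{lem:order}, $\sA\subseteq\sD^0\subseteq\Op^0$. If $a\in\sA$ satisfies $\theta(a)=ca$ with $c>0$, then
\[
 \sigma^r(a)-c^ra=\nabla(a)\Delta^{-1}\in\sD^{r-1}\Delta^{-1}\subseteq\Op^{-1}.
\]
Lemma \ref{lem:root} gives $\sigma(a)-\theta(a)\in\Op^{-1}$. Such elements span $\sA$, so \eqref{eq:star} holds.
\end{proof}

\section{Regularity of spectral triples}
\label{sec:regular}

Let $(\sA,H,D)$ be a twisted spectral triple, and take $\Delta=1+D^2$ and $r=2$. As in \cite[\S6]{MY}, regularity is understood as the existence of a compatible twisted algebra of $\PsiDOo$s containing $[D,\sA]_\theta$.

\begin{corollary}
\label{cor:regular}
If the triple is regular, then $\sA$ has a compatible twisted algebra of $\DO$s $\sD$ with $[D,\sA]_\theta\subseteq\sD^0$. Conversely, suppose that such a $\sD$ exists and that $\theta$ is diagonalizable with positive eigenvalues on $\sD^0$. Then the triple is regular, and $\sA$ has a compatible twisted algebra of $\PsiDO$s.
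\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm:main}(2) with the algebra of $\PsiDOo$s itself in place of $\sA$. For the second, apply parts (3) and (1) with $\sD^0$ in place of $\sA$.
\end{proof}

\begin{example}
Positivity is not repeated in the statement of \cite[Theorem 6.1]{MY}, but it cannot be dropped. Let $N$ be the number operator on $\ell^2(\NN)$, and put
\[
 D=\begin{pmatrix}0&N\\N&0\end{pmatrix},\qquad
 \gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \sA=\CC1+\CC\gamma,
\]
with $\theta(1)=1$ and $\theta(\gamma)=-\gamma$. Then $[D,\sA]_\theta=0$ and $[\Delta,\sA]_{\theta^2}=0$, so $\sD^m=\sA$ defines a twisted algebra of $\DO$s with diagonalizable twisting. However, $[\Lambda,\gamma]_\theta=2\gamma\Lambda$ is unbounded.
\end{example}

\section{Asymptotic expansions}
\label{sec:expansions}

We now recover the explicit calculus of \cite[\S5]{MY}. Throughout this section, $\sD$ is a twisted algebra of $\DO$s compatible with $\sA$, and $\theta$ is diagonalizable on $\sD$ with positive eigenvalues.

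\subsection{A matrix form of Lemma \ref{lem:root}}

We let $\sigma^z$ act entrywise on columns of operators.

\begin{lemma}
\label{lem:matrix}
Let $X$ be a column of $N$ elements of $\Op$, and let $M\in M_N(\CC)$ have positive eigenvalues. If $R:=\sigma^r(X)-MX$ has entries in $\Op^l$, then so does $\sigma^{rz}(X)-M^zX$ for every $z\in\CC$.
\end{lemma}

\begin{proof}
Put $F(z)=M^{-z}\sigma^{rz}(X)$. With $s,\xi,\eta$ as in the proof of Lemma \ref{lem:root}, let $f(z)=\ip{\eta,F_j(z)\xi}$, where $F_j$ is any entry of $F$. On vertical strips $M^{-z}$ is $O((1+|\Im z|)^N)$, hence so is the entire function $f$. We may therefore integrate $\pi^2f(z+w)/\sin^2(\pi w)$ around the strip $|\Re w|\le\frac12$. The only pole is at $w=0$, and we obtain the classical formula
\begin{equation}
\label{eq:derivative}
 f'(z)=\frac\pi2\int_\RR\frac{f(z+\frac12+it)-f(z-\frac12+it)}{\cosh^2(\pi t)}\,dt .
\end{equation}
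Now $F(w+1)-F(w)=M^{-w-1}\sigma^{rw}(R)$. By \eqref{eq:shift} and \eqref{eq:interpolation}, on any vertical strip we have
\[
 |f(w+1)-f(w)|\le C(1+|\Im w|)^N
\]
with $C$ independent of $\xi$ and $\eta$. So \eqref{eq:derivative} bounds $f'$ on the segment $[0,z]$, independently of $\xi$ and $\eta$. Hence $F(z)-F(0)$ has entries in $\Op^l$, and it remains to multiply by $M^z$.
\end{proof}

\subsection{Commutators with complex powers}

We use the notation of \cite[\S5]{MY}. Let $Y^\mu$ be the component of $Y\in\sD$ in the $\mu$-eigenspace of $\theta^r$. For tuples $\bfmu=(\mu_0,\dots,\mu_k)$ of eigenvalues, define recursively
\[
 \nabla^{(\mu_0)}Y:=Y^{\mu_0},\qquad \nabla^{(\bfmu,\nu)}Y:=(\nabla\nabla^{\bfmu}Y)^\nu .
\]
If $Y\in\sD^m$ then $\nabla^\bfmu Y\in\sD^{m+k(r-1)}$, and for each $k$ only finitely many of these are nonzero. The generalized binomial coefficients are the divided differences
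\[
 \binom zk_{\!\!\bfmu}:=\frac1{2\pi i}\oint\frac{\lambda^z\,d\lambda}{(\lambda-\mu_0)\cdots(\lambda-\mu_k)},
\]
where the contour surrounds the $\mu_i$ in the right half-plane.

\begin{proposition}
\label{prop:expansion}
For $Y\in\sD^m$, $z\in\CC$ and $n\in\NN$,
\[
 \Delta^zY-\sum_{k=0}^n\ \sum_{\bfmu=(\mu_0,\dots,\mu_k)}\binom zk_{\!\!\bfmu}\,(\nabla^\bfmu Y)\,\Delta^{z-k}\ \in\ \Op^{m+r\Re z-n-1}.
\]
The terms with $k=0$ add up to $\theta^{rz}(Y)\Delta^z$.
\end{proposition}

\begin{proof}
Put $X_\bfmu=(\nabla^\bfmu Y)\Delta^{-k}\in\Op^{m-k}$. By the definition of $\nabla$,
\[
 \sigma^r(X_\bfmu)=\mu_kX_\bfmu+\sum_\nu X_{(\bfmu,\nu)} .
\]
Let $X$ be the column of all nonzero $X_\bfmu$ with $k\le n$. Then $\sigma^r(X)\equiv MX$ modulo $\Op^{m-n-1}$, where $M$ is the triangular matrix whose row $\bfmu$ has $\mu_k$ on the diagonal, $1$ in the columns $(\bfmu,\nu)$, and $0$ elsewhere. Lemma \ref{lem:matrix} gives $\sigma^{rz}(X)\equiv M^zX$ modulo $\Op^{m-n-1}$.

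To compute $M^z$, expand $(\lambda-M)^{-1}$ in powers of the nilpotent off-diagonal part of $M$. There is exactly one path from a tuple of length one to $\bfmu$, namely $(\mu_0),(\mu_0,\mu_1),\dots,\bfmu$. So the entry of $(\lambda-M)^{-1}$ in row $(\nu)$ and column $\bfmu$ is $\prod_{i=0}^k(\lambda-\mu_i)^{-1}$ if $\nu=\mu_0$, and is zero otherwise. The corresponding entry of $M^z$ is thus $\binom zk_{\!\bfmu}$ or zero; this is Opitz's formula \cite{Opi64}. Now add the rows $(\nu)$, use $Y=\sum_\nu X_{(\nu)}$, and multiply on the right by $\Delta^z$. The last claim follows from $\binom z0_{\!(\mu)}=\mu^z$.
\end{proof}

\subsection{The calculus generated by $\sD$}

Put $\sD^j=0$ for $j<0$, and for $m\in\ZZ$ let
\[
 \sE^m:=\sum_{k\ge0}\sD^{m+kr}\Delta^{-k}\ \subseteq\ \Op^m .
\]
Call an operator $P$ \emph{basic of order at most $t$} if for every $l\in\RR$ it is congruent modulo $\Op^l$ to some $X\Lambda^w$ with $X\in\sE^m$ and $m+\Re w\le t$. Let $\Psi_\sD^t\subseteq\Op^t$ be the span of these operators.

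\begin{remark}
In \cite[Definition 5.1]{MY}, $X$ consists of a single term. We allow finite sums because the expansion of a product produces them. When $\sD^m\Delta\subseteq\sD^{m+r}$ for all $m$, for instance when $\Delta\in\sD^r$, such a sum collapses to a single term and the two definitions coincide.
\end{remark}

\begin{proposition}
With $\Theta^z=\sigma^z$, the space $\Psi_\sD$ is a twisted algebra of $\PsiDO$s compatible with $\sA$, and $\sD^m\subseteq\Psi^m_\sD$.
\end{proposition}

\begin{proof}
The inclusion is clear. By Proposition \ref{prop:expansion}, for all $Y\in\sD^m$, $z\in\CC$ and $l\in\RR$,
\begin{equation}
\label{eq:leading}
 \sigma^z(Y)-\theta^z(Y)\in\sE^{m-1}+\Op^l .
\end{equation}
Hence $\sigma^z(\sE^m)\subseteq\sE^m+\Op^l$ for all $l$, and $\sigma^z$ preserves $\Psi_\sD^t$. Right multiplication by $\Lambda^z$ maps $\Psi_\sD^t$ into $\Psi_\sD^{t+\Re z}$ by definition. So does left multiplication, since $\Lambda^zP=\sigma^z(P)\Lambda^z$. The twisted commutators with $\Lambda^z$ vanish.

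For $Y\in\sD^{m+kr}$, $X\in\sE^{m'}$ and any $l$, we have
\[
 (Y\Delta^{-k}\Lambda^w)(X\Lambda^{w'})=Y\sigma^{w-kr}(X)\Delta^{-k}\Lambda^{w+w'}\in\sE^{m+m'}\Lambda^{w+w'}+\Op^l .
\]
Since $\Op$ is filtered, remainders of arbitrarily low order stay so under multiplication. Thus a product of basic operators is basic, and $\Psi_\sD^t\Psi_\sD^{t'}\subseteq\Psi_\sD^{t+t'}$. Finally, \eqref{eq:leading} with $m=0$ and $z=1$ gives $(\sigma-\theta)\sA\subseteq\Psi_\sD^{-1}$.
\end{proof}

\begin{thebibliography}{HMN24}

\bibitem[CM95]{CM95}
A.~Connes and H.~Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.

\bibitem[CM08]{CM08}
A.~Connes and H.~Moscovici, \emph{Type III and spectral triples}, in: Traces in number theory, geometry and quantum fields, Aspects Math. E38, Vieweg, 2008, 57--71.

\bibitem[Hei51]{Hei51}
E.~Heinz, \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung}, Math. Ann. \textbf{123} (1951), 415--438.

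\bibitem[HMN24]{HMN}
E.-M.~Hekkelman, E.~McDonald and T.~D.~H.~van Nuland, \emph{Multiple operator integrals, pseudodifferential calculus, and asymptotic expansions}, arXiv:2404.16338.

\bibitem[Hig04]{Hig04}
N.~Higson, \emph{The local index formula in noncommutative geometry}, in: Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes XV, Trieste, 2004, 443--536.

\bibitem[Kos98]{Kos98}
H.~Kosaki, \emph{Arithmetic-geometric mean and related inequalities for operators}, J. Funct. Anal. \textbf{156} (1998), 429--451.

\bibitem[MY19]{MY}
M.~Matassa and R.~Yuncken, \emph{Regularity of twisted spectral triples and pseudodifferential calculi}, J. Noncommut. Geom. \textbf{13} (2019), 985--1009. Statements and numbering are quoted from arXiv:1705.04178.

\bibitem[Opi64]{Opi64}
G.~Opitz, \emph{Steigungsmatrizen}, Z. Angew. Math. Mech. \textbf{44} (1964), T52--T54.

\bibitem[Uuy11]{Uuy11}
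O.~Uuye, \emph{Pseudo-differential operators and regularity of spectral triples}, in: Perspectives on noncommutative geometry, Fields Inst. Commun. 61, Amer. Math. Soc., 2011; arXiv:0911.0816.

\end{thebibliography}

\end{document}
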